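\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\N}{{\mathcal N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathbf V}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\cov}{\operatorname{\mathsf{cov}}}
\newcommand{\non}{\operatorname{\mathsf{non}}}
\newcommand{\spec}{\operatorname{\mathsf{sp}}}
\newcommand{\supp}{\operatorname{\mathsf{supp}}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The slalom threshold for the Dual Borel Conjecture}
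\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Dual Borel Conjecture is known to imply $\dd>\aleph_1$. We show that it
also prevents $\aleph_1$ slaloms of width $(\log\log b)^{o(1)}$ from covering
$\prod_n b(n)$. For rapidly growing parameters it is consistent with such a
covering of width $(\log\log b)^{\omega(1)}$. In particular, it is consistent
with $\cov(\E)=\aleph_1$.
\end{abstract}
\maketitle

\section{Introduction}
We regard $2^\omega$ as a group under addition modulo $2$, with Haar measure
$\mu$. The null ideal, the meager ideal and the $\sigma$-ideal generated by
closed null sets are denoted by $\N$, $\M$ and $\E$. As usual, $\dd$ is the
dominating number, ``almost all'' means all but finitely many, and
$\log=\log_2$.

\begin{definition}
Let $b,h\in\omega^\omega$ and $1\le h<b$.
\begin{enumerate}
\item A set $X\subseteq 2^\omega$ is strongly meager if no $H\in\N$ satisfies
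$X+H=2^\omega$.
\item A slalom of width $h$ is a sequence $S$ of sets with $|S(n)|\le h(n)$.
\item $\cc(b,h)$ is the least size of a family of slaloms of width $h$ such
that for each $x\in\prod_n b(n)$ some member $S$ has $x(n)\in S(n)$ for almost
all $n$ (see \cite{GS}).
\end{enumerate}
\end{definition}

The Dual Borel Conjecture (dBC) says that all strongly meager sets are
countable. Carlson \cite{C} proved it consistent. Bartoszy\'nski \cite{B}
obtained an uncountable null additive set from $\dd=\aleph_1$ and concluded that
dBC implies $\dd>\aleph_1$. Null additive sets leave little room for
improvement, since they are all countable in Miller's model \cite{Ci}. Strongly
meager sets leave more: Goto \cite{Go} recently found an uncountable one in
Laver's model, by a fusion argument for that iteration. On the other hand, dBC
is consistent with $\non(\N)=\aleph_1$ \cite{BS3} and with the Borel Conjecture
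\cite{GKSW}.

We strengthen Bartoszy\'nski's inequality and find how far the strengthening
can go.

\begin{theorem}\label{main}
Suppose that $1\le h<b$ and $b(n)\to\infty$, and let
$$\rho(n)=\frac{\log h(n)}{\log\log\log b(n)}.$$
\begin{enumerate}
\item If $\liminf_n\rho(n)=0$, then dBC implies
$\min\{\dd,\cc(b,h)\}>\aleph_1$.
\item If $\rho(n)\to\infty$ and $2h(n)\le\log\log\log h(n+1)$ for all $n$, then
dBC is consistent with $\cc(b,h)=\aleph_1$.
\end{enumerate}
\end{theorem}

The bound on $\dd$ in (1) is that of \cite{B}. The improvement is strict,
because $\cc(b,h)=\aleph_1$ for ground model $b$ and $h\to\infty$ in every
extension of a model of CH with the Laver property. Together the two parts put
the threshold at $h=\log\log b$, up to the exponent.

The cardinal $\cc(b,b-1)$ counts the functions needed for each element of
$\prod_n b(n)$ to be eventually different from one of them. Without the bound
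$b$ this number is $\cov(\M)$ \cite{BJ}. So the first part of the next result
measures how much of a Cohen real dBC requires. It also shows that
Theorem~\ref{main}(2) needs some growth condition.

\begin{corollary}\label{cor}
\begin{enumerate}
\item Let $b(n)=\lfloor n^\theta\rfloor+2$. If $0<\theta<1$, then dBC implies
$\cc(b,b-1)>\aleph_1$. If $\theta>1$, then dBC is consistent with
$\cc(b,b-1)=\aleph_1$.
\item dBC is consistent with $\cov(\E)=\aleph_1$.
\end{enumerate}
\end{corollary}

Recall that $\cov(\E)\le\max\{\dd,\cov(\N)\}$ \cite{BS1}, and that dBC implies
$\cov(\N)=\aleph_1$. Thus an implication from dBC to $\cov(\E)>\aleph_1$ would
have been the natural common strengthening of the inequalities in
Theorem~\ref{main}(1). Part (2) refutes it. We have not decided the case
$0<\liminf_n\rho(n)<\infty$ of the theorem, or the case $\theta=1$ of the
corollary.

\begin{proof}[Proof of the corollary]
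(1) Suppose that $\theta<1$ and $\cc(b,b-1)=\aleph_1$. Put
$\sigma=(1-\theta)/2$ and $\varphi(N)=\lfloor 2^{N^\sigma}\rfloor$. Choose
$\varphi(N)$ words in $\prod_{N\le n<2N}b(n)$ independently and uniformly. Here
$b(n)\le 4N^\theta$. So the probability that some $f$ differs at every
coordinate from $N$ of the words is at most
$$\bigl(4N^\theta\varphi(N)e^{-N^{1-\theta}/4}\bigr)^N.$$
For large $N$ this is less than $1$, and we fix words for which there is no
such $f$.

Let $N_0$ be large and $N_{i+1}\ge 2N_i$. Code $a\in\prod_i\varphi(N_i)$ by
writing word number $a(i)$ on $[N_i,2N_i)$. A function eventually different
from the code leaves fewer than $N_i$ possibilities for $a(i)$, for almost all
$i$. Hence $\cc(\<\varphi(N_i)\>_i,\<N_i\>_i)\le\aleph_1$. The same applies to
the sequences $\varphi(N_i)$ and $\varphi^2(N_i)$. Enumerating the sets of a
slalom shows that $\cc(b_1,b_3)\le\cc(b_1,b_2)\cdot\cc(b_2,b_3)$, so
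$\cc(\<\varphi^3(N_i)\>_i,\<N_i\>_i)\le\aleph_1$. Since
$\log\log\log\varphi^3(N)\sim\sigma N^\sigma$, Theorem~\ref{main}(1) refutes
dBC.

If $\theta>1$, then $\sum_n1/b(n)<\infty$, so almost every element of
$\prod_nb(n)$ is eventually different from a given one. Thus
$\cc(b,b-1)\le\non(\N)$, and we use the model of \cite{BS3}.

(2) Let $h$ satisfy the growth condition and let $b(n)$ be the least power of
$2$ which is at least $2h(n)$. Identify $\prod_nb(n)$ with $2^\omega$. Each
slalom of width $h$ captures a set in $\E$, so Theorem~\ref{main}(2) applies.
\end{proof}

\section{A strongly meager set}
Assume that $\liminf_n\rho(n)=0$ and $\cc(b,h)\le\aleph_1$. We will produce an
uncountable strongly meager set. As in the construction of \cite{B}, which goes
back to Todorcevic, its points come from perfect sets that shrink along
$\omega_1$. The closing-off argument in Lemma~\ref{sm} is in the spirit of
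\cite{OT}.

We choose $n_0<n_1<\cdots$ by induction. Put $h_i=h(n_i)$ and
$D_i=\lfloor\frac13\log\log b(n_i)\rfloor$. Split $\omega$ into consecutive
intervals of lengths $D_i$, and let $Y_i$ be the group of points of $2^\omega$
supported on the $i$-th interval. The numbers
$$\eps_0=\tfrac14,\quad \eps_{i}=2^{-|Y_{i-1}|-3}\eps_{i-1},\quad
M_i=2^{i+1}\prod_{j<i}2^{|Y_j|},\quad \eta_i=2^{-i-3}\eps_i,\quad
\tau_i=\frac{\eta_i^2}{32}$$
are known before $n_i$ is chosen. Let
$$K_i=(4D_i/\eps_i+1)^{M_i},\qquad s_i=\lceil\log(K_i+2/\tau_i)\rceil,\qquad
R_i=3h_i/\tau_i+1.$$
We can take $D_i$ as large as we like with $h_i\le D_i^{1/(i+1)}$, and
$s_i=O(\log D_i)$. So we may arrange that
\begin{equation}\label{par}
s_iR_i^{\,i}<D_i,\qquad
K_i^{|Y_i|}(2/\tau_i+1)^{|Y_i|^2}\le 2^{|Y_i|^3}\le b(n_i).
\end{equation}

A \emph{task} at level $i$ is a pair $(c,u)$, where $c:Y_i\to K_i$ and $u$ maps
$Y_i$ into the unit ball of a real Hilbert space. For nonempty $V\subseteq Y_i$
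let $\bar u(V)$ be the average of $u$ over $V$.

\begin{lemma}\label{shrink}
Let $\emptyset\ne V\subseteq Y_i$ and $s\ge s_i$, and suppose that at most
$h_i$ tasks are given. There is $V'\subseteq V$ with
$|V'|\ge2^{-(R_i-1)s}|V|$ such that for each given task $(c,u)$:
\begin{enumerate}
\item $c$ is constant on $V'$,
\item $\|\bar u(W)-\bar u(W')\|^2\le16\tau_i$ for all $W,W'\subseteq V'$ of
size at least $2^{-s}|V'|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\tau=\tau_i$. Making all the colorings constant costs a factor of at
most $2^{h_is}$. Let $d_u(W)\in[0,1]$ be the distance from $0$ to the convex
hull of $u[W]$. It can only grow when $W$ shrinks. As long as the current set
has a subset of relative size at least $2^{-2s}$ on which some $d_u$ is larger
by at least $\tau$, pass to that subset. This happens at most $h_i/\tau$ times,
so the final set $V'$ is large enough.

Fix $u$, and let $a$ be the point of the convex hull of $u[V']$ nearest to $0$.
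Let $W$ be as in (2), let $r=\|\bar u(W)\|$, and take a unit vector $v$ with
$\<\bar u(W),v\>=r$. By averaging, $W_0=\{y\in W:\<u(y),v\>\ge r-\tau\}$ has
relative size at least $\tau/2\ge2^{-s}$ in $W$. Therefore
$r-\tau\le d_u(W_0)<\|a\|+\tau$. Since $\<\bar u(W)-a,a\>\ge0$, we get
$\|\bar u(W)-a\|^2\le r^2-\|a\|^2\le4\tau$. This gives (2).
\end{proof}

\begin{lemma}\label{tower}
There are sets $V^\alpha_i\subseteq Y_i$, for $\alpha<\omega_1$ and
$i\in\omega$, each with at least two elements, such that:
\begin{enumerate}
\item if $\alpha<\gamma$, then $V_i^\gamma\subseteq V_i^\alpha$ for almost all
$i$,
\item for every sequence of tasks $(c_i,u_i)$ there is $\alpha$ such that,
whenever $\beta,\gamma>\alpha$, for almost all $i$ the coloring $c_i$ is
constant on $V_i^\gamma$ and
$\|\bar u_i(V_i^\beta)-\bar u_i(V_i^\gamma)\|\le\eta_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call two tasks similar if they have the same coloring and the same numbers
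$\lfloor\<u(y),u(y')\>/\tau_i\rfloor$. Passing to a similar task changes
$\|\bar u(W)-\bar u(W')\|^2$ by at most $4\tau_i$. By \eqref{par} there are at
most $b(n_i)$ similarity classes. So there are slaloms $S_\alpha$,
$\alpha<\omega_1$, with $S_\alpha(i)$ consisting of at most $h_i$ tasks, which
capture every sequence of tasks up to similarity.

For nonempty $V,W\subseteq Y_i$ and $k,l\le i$, write $(W,l)\le(V,k)$ if
$$W\subseteq V,\qquad l\le k,\qquad
2^{-s_iR_i^{\,l}}|W|\ge2^{-s_iR_i^{\,k}}|V|.$$
We define $p_i^\alpha=(V_i^\alpha,k_i^\alpha)\le(Y_i,i)$ so that
$\lim_ik_i^\alpha=\infty$ and, for $\alpha<\gamma$, $p_i^\gamma\le p_i^\alpha$
for almost all $i$. Then $|V_i^\alpha|\ge2$ by \eqref{par}. Start with
$p_i^0=(Y_i,i)$.

{\sc Successor step}. If $k=k_i^\alpha>0$, apply Lemma~\ref{shrink} to
$V_i^\alpha$ and $S_\alpha(i)$ with $s=s_iR_i^{k-1}$, and put
$p_i^{\alpha+1}=(V',k-1)$. Otherwise keep $p_i^\alpha$.

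{\sc Limit step}. Let $\alpha_n$ increase to $\gamma$. Choose $0=i_0<i_1<\cdots$
so that for $i\ge i_n$ we have $k_i^{\alpha_n}\ge n$ and
$p_i^{\alpha_n}\le p_i^{\alpha_m}$ for all $m<n$. Put
$p_i^\gamma=p_i^{\alpha_n}$ when $i_n\le i<i_{n+1}$.

In the notation of the successor step, $(W,l)\le p_i^{\alpha+1}$ implies
$W\subseteq V'$ and $|W|\ge2^{-s}|V'|$. Since $20\tau_i\le\eta_i^2$, (2)
follows.
\end{proof}

For $E\subseteq2^\omega$, a finite nonempty $V$ and a function $g$, put
$$E[V]=\{t:t+V\subseteq E\},\qquad A_Vg(t)=\frac1{|V|}\sum_{y\in V}g(t+y).$$

\begin{lemma}\label{color}
Let $E\subseteq2^\omega$ and $g:2^\omega\to[0,1]$ be Borel. There is a coloring
of $Y_i$ with $4D_i/\eps_i+1$ colors such that every nonempty monochromatic $V$
satisfies
$$\int g\cdot A_V1_E\,d\mu\ge\eps_i/2\ \Longrightarrow\
\int_{E[V]}g\,d\mu\ge2\eps_{i+1}.$$
\end{lemma}
\begin{proof}
Let $d\nu=g\,d\mu$, $Z=\{y\in Y_i:\nu(E+y)\ge\eps_i/2\}$ and
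$B_t=\{y\in Y_i:t+y\in E\}$. Call $B\subseteq Y_i$ frequent if
$\nu\{t:B_t=B\}\ge2\eps_{i+1}$. The points $t$ with $B_t$ not frequent have
total mass at most $\eps_i/4$. For nonempty $Z'\subseteq Z$ we have
$\int|B_t\cap Z'|\,d\nu\ge\eps_i|Z'|/2$, so some frequent set contains an
$\eps_i/4$ fraction of $Z'$. Choosing greedily, we cover $Z$ by $4D_i/\eps_i$
frequent sets. Color $y\in Z$ by the first of them that contains it, and give
$Y_i\setminus Z$ one more color.

A monochromatic $V$ satisfying the hypothesis meets $Z$, and so lies inside a
frequent set $B$. Then $\{t:B_t=B\}\subseteq E[V]$.
\end{proof}

Let $P_i^\alpha=\{\sum_{j\ge i}y_j:y_j\in V_j^\alpha\}$. These sets are
perfect, so we can pick distinct points $x_\alpha\in P_0^\alpha$.
Theorem~\ref{main}(1) now follows from \cite{B} and the next lemma.

\begin{lemma}\label{sm}
The set $X=\{x_\alpha:\alpha<\omega_1\}$ is strongly meager.
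\end{lemma}
\begin{proof}
Let $\Pi_i^\alpha g(t)$ be the average of $g(t+z)$ over $z\in P_i^\alpha$, with
respect to the product of the uniform measures. Then
$\Pi_i^\alpha=A_{V_i^\alpha}\Pi_{i+1}^\alpha$, and $\Pi_i^\alpha g$ is the limit
in $L^2(\mu)$ of $A_{V_i^\alpha}\cdots A_{V_j^\alpha}g$. The operators $A_V$ are
commuting self-adjoint contractions. By telescoping,
\begin{equation}\label{tel}
\|\Pi_i^\beta g-\Pi_i^\gamma g\|\le
\sum_{j\ge i}\|A_{V_j^\beta}g-A_{V_j^\gamma}g\|.
\end{equation}

Let $H$ be a null set, which we may assume to be closed under finite changes.
Fix a compact set $F$ disjoint from $H$ with $\mu(F)\ge1/2$. Let $\mathcal F_i$
consist of the sets $F[V_0+\dots+V_{i-1}]$ with
$\emptyset\neq V_j\subseteq Y_j$.

We define ordinals $0=\alpha_0<\beta_0<\alpha_1<\beta_1<\cdots$. Given
$\alpha_k$, choose compact sets $L_{k,i}$ disjoint from
$H+\{x_\xi:\xi<\alpha_k\}$ with $\mu(L_{k,i})\ge1-\eps_i/2$. Let
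$$\mathcal G_{k,i}=\{L_{0,j_0}\cap\dots\cap L_{l,j_l}:
l\le k,\ j_0<\dots<j_l\le i\}.$$
These families increase with $i$, and $|\mathcal G_{k,i}|\le2^{i+1}$. Apply
Lemma~\ref{tower} to the maps
$u_j(y)=2^{-j-1}\<1_{G+y}:G\in\mathcal G_{k,j}\>$, with values in direct sums of
copies of $L^2(\mu)$. We obtain $\beta_k>\alpha_k$ such that for each
$\gamma>\beta_k$ and almost all $j$, the $j$-th term in \eqref{tel}, for
$\beta=\beta_k$, $g=1_G$ and $G\in\mathcal G_{k,j}$, is at most $\eps_j/4$.
Hence for each $\gamma>\beta_k$ and almost all $i$,
\begin{equation}\label{stable}
\|\Pi_{i+1}^\gamma1_G-\Pi_{i+1}^{\beta_k}1_G\|\le\eps_{i+1}/2
\quad\text{for all }G\in\mathcal G_{k,i}.
\end{equation}
Let $c_i^k$ be the product of the colorings from Lemma~\ref{color} for all
$E\in\mathcal F_i$ and $g=\Pi_{i+1}^{\beta_k}1_G$, $G\in\mathcal G_{k,i}$. It
has at most $K_i$ colors. Choose $\alpha_{k+1}>\beta_k$ as in
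Lemma~\ref{tower}(2) for these colorings.

Let $\delta=\sup_k\alpha_k$. Choose $i_0<i_1<\cdots$ so that for $i\ge i_k$ the
coloring $c_i^k$ is constant on $V_i^\delta$ and \eqref{stable} holds with
$\gamma=\delta$. Put $V_j=\{0\}$ for $j<i_0$ and $V_j=V_j^\delta$ otherwise.
Let $F_i=F[V_0+\dots+V_{i-1}]$, and let
$G_i=L_{0,i_0}\cap\dots\cap L_{k,i_k}$ for $i_k\le i<i_{k+1}$. We claim that
\begin{equation}\label{inv}
\int_{F_i}\Pi_i^\delta1_{G_i}\,d\mu\ge\eps_i\qquad(i\ge i_0).
\end{equation}
For $i=i_0$ the integral is at least $1/2-1/8$. Suppose that \eqref{inv} holds
for some $i\in[i_k,i_{k+1})$, and let $g=\Pi_{i+1}^{\beta_k}1_{G_i}$. The
integral in \eqref{inv} equals
$\int A_{V_i}1_{F_i}\cdot\Pi_{i+1}^\delta1_{G_i}\,d\mu$. So \eqref{stable} gives
$\int g\cdot A_{V_i}1_{F_i}\,d\mu\ge\eps_i/2$, and Lemma~\ref{color} gives
$\int_{F_{i+1}}g\,d\mu\ge2\eps_{i+1}$. Replacing $g$ by
$\Pi_{i+1}^\delta1_{G_i}$, and then $G_i$ by $G_{i+1}$, loses at most
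$\eps_{i+1}/2$ each time. This proves \eqref{inv}.

Consequently there are $t_i\in G_i$ and $z_i\in P_i^\delta$ with
$t_i+z_i\in F_i$. Let $t$ be a cluster point of the sequence $t_i$. It lies in
every $G_i$, so $t\notin H+x_\xi$ for $\xi<\delta$. Since $z_i\to0$ and $F$ is
closed, $t+\sum_jy_j\in F$ whenever $y_j\in V_j$ for all $j$. For
$\xi\ge\delta$ the point $x_\xi$ is a finite change of such a sum, so again
$t\notin H+x_\xi$. Thus $t\notin X+H$.
\end{proof}

\section{A model of the Dual Borel Conjecture}
Let $\V$ be a model of GCH, and let $b,h\in\V$ be as in Theorem~\ref{main}(2).
We will iterate tree forcings, each tailored to one set of $\aleph_1$ reals.
Adding a null set assembled from clopen sets $C$ with $Y+C=2^\omega$ is
Carlson's idea \cite{C}; random families of such sets appear in \cite{BS3}.

Write $\Lambda(x)=2^{2^x}$ and $h(-1)=0$. Let $\C$ be the set of positive
$w\in\omega^\omega\cap\V$ with $\log w(i)=o(\log h(i))$. Let $\B$ be the set of
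positive $u\in\omega^\omega\cap\V$ with $u\le\Lambda\circ w$ for some $w\in\C$.
These sets are not reinterpreted in extensions. Our assumptions give the
following facts.
\begin{itemize}
\item[(a)] Both sets are closed under sums, products and finite changes.
Moreover $b\in\B$, and $i\mapsto2^{\Lambda(h(i-1))}$ belongs to $\C$.
\item[(b)] If $w\in\C$ and $u\in\B$, then $w=o(h)$ and
$u=o(\Lambda\circ h)$, while $u^w$ and $i\mapsto\prod_{j\le i}u(j)$ belong to
$\B$.
\item[(c)] In any proper extension of $\V$, each countable subset of $\C$ is
eventually dominated by a member of $\C$. The same holds for $\B$.
\end{itemize}

A real is \emph{bounded} if it lies in $\prod_iu(i)$ for some $u\in\B$. A
slalom $S$ is \emph{small} if it has width $w\in\C$ and $S(i)\subseteq u(i)$
for some $u\in\B$. From now on $r\in S$ and $S\subseteq T$ are meant at every
coordinate, and $S\subseteq^\star T$ at almost every coordinate. A forcing is
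\emph{$\C$-bounding} if every bounded real in the extension belongs to an old
small slalom. By (b), small slaloms are coded by bounded reals, so each new
small slalom is then contained in an old one.

Until we define the iteration, we work in a proper extension of $\V$ satisfying
CH.

\begin{definition}
A system consists of disjoint countable sets $\Gamma_n$, clopen sets $C_\ell$
with $\mu(C_\ell)\le2^{-n}$ for $\ell\in\Gamma_n$, and a family of infinite
subsets of each $\Gamma_n$, called large. This family contains $\Gamma_n$, is
closed under supersets, and satisfies:
\begin{itemize}
\item[(L1)] if a large set is split into two pieces, then one of them is large,
\item[(L2)] if $B$ is large, $u\in\B$ and $r_\ell\in\prod_iu(i)$ for
$\ell\in B$, then $\{\ell\in B:r_\ell\in S\}$ is large for some small slalom
$S$.
\end{itemize}
A set $E\subseteq2^\omega$ is missed if there is a large $B$ with
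$E+C_\ell\ne2^\omega$ for all $\ell\in B$. The system is adapted to $X$ if
countably many missed sets do not cover $X$.
\end{definition}

\begin{lemma}\label{system}
Every uncountable $X\subseteq2^\omega$ has an adapted system.
\end{lemma}
\begin{proof}
By CH, fix a selective ultrafilter $\U$. Thus for any $A_j\in\U$ there are
$m_j\in A_j$ with $\{m_j:j\in\omega\}\in\U$.

Each $\Gamma_n$ will be a disjoint union of finite sets $\Gamma_{n,m}$. We will
call certain sequences $\<\lambda_m\>$ of probability measures on these sets
\emph{good}, among them the sequence of uniform measures. A set $B$ is large if
$\lambda_m(B)=1$ for some good sequence and $\U$-many $m$. We will verify that
for good $\<\lambda_m\>$:
\begin{itemize}
\item[(G1)] every sequence of probability measures $\lambda'_m\le2\lambda_m$ is
good,
\item[(G2)] if $u\in\B$ and $r_\ell\in\prod_iu(i)$ for $\ell\in\Gamma_n$, then
there is a good $\<\lambda'_m\>$ with $\supp\lambda'_m\subseteq\supp\lambda_m$
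such that the slaloms $S_m(i)=\{r_\ell(i):\ell\in\supp\lambda'_m\}$ have a
common width $w\in\C$.
\end{itemize}
Clearly (G1) implies (L1). For (L2), choose $\{m_j:j\in\omega\}\in\U$ so that
$S_{m_j}(i)$ is the $\U$-limit of the sets $S_m(i)$ whenever $i\le j$. Then
$\bigcup_jS_{m_j}(i)$ has at most $(i+1)w(i)$ elements.

A \emph{hashing} is a family of continuous homomorphisms $\pi_{m,i}$, $i\le m$,
of $2^\omega$ onto finite groups $G_{m,i}$, where $|G_{m,i}|\le u_0(i)$ for some
$u_0\in\B$. A set $E$ is \emph{thin} for it if there is $w\in\C$ such that for
$\U$-many $m$ we have $|\pi_{m,i}[E]|\le2^{w(i)}$ for all $i\le m$. Thin sets
form an ideal.

\medskip
{\sc Case 1}. For some hashing, $X$ is not a countable union of thin sets.

Let $\Gamma_{n,m}$ be a copy of the set of sequences $\ell=\<\psi_i:i\le m\>$,
where $\psi_i$ colors $G_{m,i}$ with $2^{i+1}$ colors. Let $R_i$ be a smallest
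color class of $\psi_i$, possibly empty, and put
$C_\ell=\bigcup_{n\le i\le m}\pi_{m,i}^{-1}[R_i]$. Call $\<\lambda_m\>$ good if
there is $v\in\B$ such that, for $\U$-many $m$ and all $i\le m$, the
distribution of $\<\psi_0,\dots,\psi_i\>$ is at most $v(i)$ times the uniform
one. Then (G1) is immediate.

For (G2) we modify $\lambda_m$ in steps $j=0,\dots,m$. At step $j$ we keep the
distribution of $\<\psi_0,\dots,\psi_{j-1}\>$ and, given each value of this
sequence, condition on a most probable value of $r_\ell(j)$. This multiplies
the measure by at most $u(j)$. In the end the distribution of
$\<\psi_0,\dots,\psi_i\>$ has grown by a factor of at most $\prod_{j\le i}u(j)$,
so the result is good. For every $j$, including $j>m$, at most
$\prod_{i<j}2^{(i+1)u_0(i)}$ values of $r_\ell(j)$ remain. This function is in
$\C$ by (a) and (b).

Suppose that $E$ is missed, as witnessed by $B\subseteq\Gamma_n$,
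$\<\lambda_m\>$ and $v$. For $n\le i\le m$ let $K=|\pi_{m,i}[E]|$. For a
uniformly random $\psi_i$, the probability that
$\pi_{m,i}[E]+R\ne G_{m,i}$ for some color class $R$ is at most
$2^{i+1}u_0(i)\exp(-K2^{-i-1})$. For $\U$-many $m$ all these events have
$\lambda_m$-measure $1$, and hence
$$K\le2^{i+1}\ln\bigl(2^{i+1}u_0(i)v(i)\bigr).$$
For $i<n$ we have the bound $u_0(i)$. Thus $E$ is thin, and the system is
adapted to $X$.

\medskip
{\sc Case 2}. For every hashing, $X$ is a countable union of thin sets.

Let $\Gamma_{n,m}$ be the group of homomorphisms $\ell:2^m\to2^n$. Put
$\tilde\ell(x)=\ell(x\rest m)+x\rest[m,m+n)$ and $C_\ell=\ker\tilde\ell$. The
characters of $\Gamma_{n,m}$ are
$\chi_\xi(\ell)=(-1)^{\sum_{j<n}\ell(\xi_j)(j)}$ for $\xi\in(2^m)^n$. Write
$\hat\lambda(\xi)=\int\chi_\xi\,d\lambda$.

A \emph{filtration} is an increasing sequence $\<X_k\>$ with union $X$. Given
one, let $Z_{k,m}$ be the set of $\xi\in(2^m)^n$ whose entries are sums of at
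most $k$ elements of $\{x\rest m:x\in X_k\}$. Let $\spec_k(\lambda,\eps)$ be the
number of $\xi\in Z_{k,m}$ with $|\hat\lambda(\xi)|>\eps$. Call $\<\lambda_m\>$
good if for some filtration the following holds. For all $k$ and $u\in\B$ there
is $v\in\B$ such that, for $\U$-many $m$,
$$\spec_k(\lambda_m,1/u(i))\le v(i)\quad\text{for all }i.$$
We may take $u$ nondecreasing, so it suffices to check this for $i$ beyond a
bound independent of $m$.

If $\lambda'\le K\lambda$ are probability measures, then
\begin{equation}\label{parseval}
\spec_k(\lambda',\eps)\le2K\eps^{-2}\spec_{2k}\bigl(\lambda,\eps^2/(2K)\bigr).
\end{equation}
Indeed, let $\Xi$ be the set counted on the left, and choose signs so that
$f=\sum_{\xi\in\Xi}\pm\chi_\xi$ has $\int f\,d\lambda'\ge\eps|\Xi|$. As
$\Xi+\Xi\subseteq Z_{2k,m}$,
$$\eps^2|\Xi|^2\le K\int f^2\,d\lambda\le
K|\Xi|\Bigl(\spec_{2k}\bigl(\lambda,\eps^2/(2K)\bigr)+\frac{\eps^2}{2K}|\Xi|\Bigr),$$
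which is \eqref{parseval}. Hence for a good sequence, any $k$ and any $u\in\B$,
there is $v\in\B$ such that for $\U$-many $m$ and all $i$,
\begin{equation}\label{dom}
\lambda'\le u(i)\lambda_m\ \Longrightarrow\ \spec_k(\lambda',1/u(i))\le v(i).
\end{equation}
In particular (G1) holds.

Next we show that the system is adapted. Let $B$ be large, with witnesses
$\<\lambda_m\>$ and $\<X_k\>$, and let $Y\subseteq X_k$ be infinite, $k\ge2$.
Put $\eps=4^{-n-1}$, and fix $K\ge1$ with $\spec_k(\lambda_m,\eps)\le K$ for
$\U$-many $m$. Take a finite $Y_0\subseteq Y$ with $|Y_0|\ge K/\eps$. Take one
of these $m$ for which $\lambda_m(B)=1$ and the points of $Y_0$ have distinct
restrictions to $m$. For nonzero $a\in2^n$ let $f_a(\ell)$ be the average of
$(-1)^{a\cdot\tilde\ell(y)}$ over $y\in Y_0$. Expanding the square gives
$\int f_a^2\,d\lambda_m\le\eps+K/|Y_0|\le2\eps$. So some $\ell\in B$ has
$\sum_{a\ne0}f_a(\ell)^2<2^{-n}$, and therefore $\sum_{a\ne0}|f_a(\ell)|<1$. By
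Fourier inversion $\tilde\ell[Y_0]=2^n$, that is, $Y_0+C_\ell=2^\omega$. It
follows that every missed set has countable intersection with $X$.

It remains to prove (G2). Let $\eps_i=1/\Lambda(h(i-1))$ and
$u^*(i)=\prod_{j\le i}(u(j)/\eps_j)$. Then $1/\eps_i$ is in $\C$ and $u^*$ is in
$\B$. An \emph{$i$-cell} of $\Gamma_{n,m}$ is a fiber of the map
$\ell\mapsto r_\ell\rest(i+1)$ of $\lambda_m$-measure at least $1/u^*(i)$. The
whole set is the only $(-1)$-cell. Let $\lambda_c$ be $\lambda_m$ conditioned
on the cell $c$. The $i$-cells inside an $(i-1)$-cell $c$ have total
$\lambda_c$-measure at least $1-\eps_i$.

We first find a short list of characters that need protection. Let
$\Xi_{k,m,i}$ be the set of $\xi\in Z_{k,m}$ with $|\hat\lambda_c(\xi)|>\eps_i$
for some $i$-cell $c$. These sets increase with $k$. By \eqref{dom} there is
$v_k\in\B$ such that $|\Xi_{k,m,i}|\le v_k(i)$ for $\U$-many $m$ and all $i$.
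Let $v\in\B$ eventually dominate each $v_k$. Let $\Xi_{m,i}$ be the largest of
the sets $\Xi_{k,m,i}$ that have size at most $v(i)$, or $\emptyset$ if there
is none.

For $t$ given points of $2^m$, a random homomorphism into $2^d$ is injective on
them with positive probability once $2^d\ge t^2$. So there is a hashing in
which $\pi_{m,i}(x)$ depends only on $x\rest m$ and $\pi_{m,i}$ is injective on
the set of entries of members of $\Xi_{m,i}$. By the case assumption there is a
filtration $X'_k\subseteq X_k$ by sets thin for this hashing, with witnesses
$w_k\in\C$. Let $Z'_{k,m}$ be the corresponding sets of characters. For
$\U$-many $m$ and all $i\le m$,
$$|Z'_{k,m}\cap\Xi_{m,i}|\le(2^{w_k(i)}+1)^{kn}.$$
Let $w\in\C$ eventually dominate each $kn(w_k+1)$. Let $\Xi'_{m,i}$ be the
largest of the sets $Z'_{k,m}\cap\Xi_{m,i}$ that have size at most $2^{w(i)}$,
again $\emptyset$ if there is none. Then for each $k$ there is $i_k$ such that
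for $\U$-many $m$ and $i_k\le i\le m$,
\begin{equation}\label{list}
|\hat\lambda_c(\xi)|\le\eps_i\quad\text{for all $i$-cells $c$ and all }
\xi\in Z'_{k,m}\setminus\Xi'_{m,i}.
\end{equation}

Now we use Maurey's sampling method. Fix $m$ and put $\lambda^{-1}=\lambda_m$.
For $i\le m$ we define a convex combination $\lambda^i$ of measures $\lambda_c$
of $i$-cells. In $\lambda^{i-1}$, condition each $\lambda_c$ on the union of
the $i$-cells inside $c$. The result $\lambda^*$ is such a combination, and its
Fourier coefficients differ from those of $\lambda^{i-1}$ by at most $2\eps_i$.
Draw $d(i)=2\eps_i^{-2}(w(i)+2)$ cells independently with the weights of
$\lambda^*$, and let $\lambda^i$ be the average of their measures. By
Hoeffding's inequality, a given coefficient of $\lambda^i$ differs from that of
$\lambda^*$ by more than $\eps_i$ with probability at most $2e^{-w(i)-2}$. So
we can draw the cells in such a way that this happens nowhere on $\Xi'_{m,i}$.
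For $i>m$ put $\lambda^i=\lambda^m$, and let $\lambda'_m=\lambda^m$.

The supports decrease, and $\lambda^i\le u^*(i)\lambda_m$. We have
$|S_m(i)|\le d(i)$ for $i\le m$, and $|S_m(i)|\le|\Gamma_{n,m}|\le2^{ni}$ for
$i>m$. Both bounds are in $\C$. Finally, fix $k$ and $u'\in\B$. By
\eqref{list}, for $\U$-many $m$, all $i\ge i_k$ and all $\xi\in Z'_{k,m}$,
$$|\hat\lambda'_m(\xi)-\hat\lambda^i(\xi)|\le4\sum_{j>i}\eps_j\le
\frac8{\Lambda(h(i))}.$$
By (b) the right side is eventually less than $1/(2u'(i))$. So \eqref{dom},
applied to $\lambda^i$ and the function $2u'u^*$, shows that $\<\lambda'_m\>$
is good for the filtration $\<X'_k\>$.
\end{proof}

Given a system, let $\Q$ consist of the nonempty trees
$p\subseteq\bigcup_n\prod_{j<n}\Gamma_j$ in which every node has an extension
$s\in p$ with $\{\ell:s^\frown\ell\in p\}$ large. The order is inclusion, and
$p_s$ is the set of nodes of $p$ comparable with $s$. The generic branch
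$\<\ell_n\>$ defines the null $G_\delta$ set
$H=\bigcap_k\bigcup_{n\ge k}C_{\ell_n}$.

Below, $N$ always denotes a countable elementary submodel of a large
$\mathbf H(\chi)$ containing the objects under discussion. Following
\cite{BS2}, a proper forcing is \emph{nice} if for all such $N$, all conditions
$p\in N$ and all null $G_\delta$ sets $O\supseteq2^\omega\cap N$, some
$N$-generic $q\le p$ forces $2^\omega\cap N[\dot G]\subseteq O$. We need the
following result of Eisworth; see \cite[Section 2]{BS2}.

\begin{theorem}\label{nice}
A countable support iteration of nice forcings is nice.
\end{theorem}

Say that a slalom $T$ \emph{covers} $N$ if $S\subseteq^\star T$ for all small
$S\in N$. By (c) and a diagonal union, some small slalom covers $N$.

\begin{lemma}\label{select}
Suppose that $T$ covers $N$, $r\in T$ and $u\in\B\cap N$. Let
$\<\Sigma_k\>\in N$ be a sequence of nonempty families of small slaloms, such
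that for all $S\in\Sigma_k$:
\begin{enumerate}
\item $S(i)\subseteq u(i)$ for all $i$, and $S(i)=\{r(i)\}$ for $i<k$,
\item for each $j$ there is $S'\subseteq S$ in $\Sigma_k$ with $|S'(i)|\le1$
for $i<j$.
\end{enumerate}
Then for almost all $k$ there is $S\in\Sigma_k\cap N$ with $S\subseteq T$.
\end{lemma}
\begin{proof}
In $N$ choose $S_k\in\Sigma_k$, and $w\in\C$ eventually dominating their widths.
By (2) we may assume that all $S_k$ have width $w$. The slalom
$i\mapsto\bigcup_{k\le i}S_k(i)$ is small and lies in $N$, so it is contained
in $T$ from some $k_0$ on. By (1), $S_k\subseteq T$ for $k\ge k_0$.
\end{proof}

\begin{lemma}\label{single}
The forcing $\Q$ is nice and $\C$-bounding. If the system is adapted to $X$,
then $\Q$ forces that every countable set of reals is contained in $x+H$ for
some $x\in X$.
\end{lemma}
\begin{proof}
We start with a fusion principle. Suppose that $\mathcal D_j\subseteq\Q$ and
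$p\in\mathcal D_0$. Suppose also that each $q\in\mathcal D_j$ has a node $s$
such that, for a large set of successors $\ell$, the condition
$q_{s^\frown\ell}$ has an extension in $\mathcal D_{j+1}$. Then some $p'\le p$
forces that $\dot G$ meets every $\mathcal D_j$. To see this, apply the
assumption to $p$, then to each of the extensions obtained, and so on. Let $p'$
be the tree generated by all the nodes $s^\frown\ell$ that are used. It is a
condition, each of its branches passes through a node $t$ used in round $j$,
and $p'_t$ extends the member of $\mathcal D_j$ attached to $t$.

In particular, any countably many dense subsets of $\Q\cap N$, whether or not
they belong to $N$, can be met by an extension of a given $p\in\Q\cap N$. This
is strong properness in the sense of Shelah \cite{Sh}.

Given a name $\dot r$ for an element of a fixed product of finite sets, call
$r$ \emph{possible} for $q$ if for each $k$ some extension of $q$ forces
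$\dot r\rest k=r\rest k$. By K\"onig's lemma each condition has a possible
real. Let $O\supseteq2^\omega\cap N$ be open and let $\dot r\in N$ name a point
of $2^\omega$. Using possible reals from $N$, we see that the conditions in $N$
forcing $\dot r\in O$ are dense in $\Q\cap N$. Thus $\Q$ is nice.

For the last assertion, choose $x\in X$ outside all missed sets that belong to
$N$. Let $q,\dot t\in N$ and $k\in\omega$. Let $E$ be the set of $y$ for which
there are no $q'\le q$, $n\ge k$ and $\ell$ such that $q'$ forces $\ell_n=\ell$
and $\dot t\in y+C_\ell$. Take $s\in q$ of length at least $k$ with a large set
$B$ of successors. For $\ell\in B$, a real possible for $q_{s^\frown\ell}$ as a
value of $\dot t$ lies outside $E+C_\ell$. So $E\in N$ is missed, and
$x\notin E$. Since $x+C_\ell$ is clopen, a witness $q'$ for $x$ can be found in
$N$. By strong properness, each $p\in\Q\cap N$ has an extension forcing
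$\dot t\in x+H$ for all names $\dot t\in N$ for points of $2^\omega$. The
assertion follows by density.

Finally, let $p\in\Q$ and let $\dot r$ name an element of $\prod_iu(i)$,
$u\in\B$. Choose a small $T$ that covers $N$ and contains a real from $N$
possible for $p$. Let $\mathcal D_j$ consist of the $q\in\Q\cap N$ which force
$\dot r(i)\in T(i)$ for $i<j$ and have a possible real $r\in N$ with $r\in T$.

Given such $q$ and $r$, work in $N$. For each $k$ choose $q^k\le q$ forcing
$\dot r\rest k=r\rest k$, a node $s_k\in q^k$ with a large set $B_k$ of
successors, and reals $r^k_\ell$ possible for $(q^k)_{s_k{}^\frown\ell}$. Let
$\Sigma_k$ consist of the small $S$ that satisfy Lemma~\ref{select}(1) and for
which $\{\ell\in B_k:r_\ell^k\in S\}$ is large. It is nonempty by (L2), and
satisfies Lemma~\ref{select}(2) by (L1). Hence for some $k>j$ we have
$(q^k)_{s_k{}^\frown\ell}\in\mathcal D_{j+1}$ for a large set of $\ell$. The
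fusion principle gives $p'\le p$ forcing $\dot r\in T$.
\end{proof}

The next proof is modeled on Shelah's preservation theorems for bounding
properties \cite{Sh,A}.

\begin{lemma}\label{iterate}
A countable support iteration $\PP_\beta$ over $\V$ of proper $\C$-bounding
forcings is $\C$-bounding.
\end{lemma}
\begin{proof}
We use induction on $\beta$. Successor steps are immediate, and limits of
uncountable cofinality add no reals. Let $0=\beta_0<\beta_1<\cdots$ converge to
$\beta$. Write $G_n$ for the generic filter on $\PP_{\beta_n}$, and
$\PP_\gamma/G_n=\{p\in\PP_\gamma:p\rest\beta_n\in G_n\}$. Let $p_0\in\PP_\beta$,
and let $\dot r$ name an element of $\prod_iu(i)$, $u\in\B$. Choose $N$ and a
small $T$ that covers $N$ and contains a real from $N$ possible for $p_0$.

In $\V[G_n]$ define possible reals using only extensions in $\PP_\beta/G_n$.
Call $p\in N\cap\PP_\beta/G_n$ \emph{$n$-safe} if it forces $\dot r(i)\in T(i)$
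for $i<n$ and has a possible real $r\in N[G_n]$ with $r\in T$. Thus $p_0$ is
$0$-safe.

Suppose that $G_n$ contains an $N$-generic condition and that $p$ is $n$-safe,
with witness $r$. By the induction hypothesis $T$ covers $N[G_n]$. In $N[G_n]$
choose $p^k\le p$ in $\PP_\beta/G_n$ forcing $\dot r\rest k=r\rest k$. Below
$p^k\rest\beta_{n+1}$, let $\dot r^k$ name a real possible for $p^k$ in
$\V[G_{n+1}]$. Let $\Sigma_k$ consist of the small $S$ that satisfy
Lemma~\ref{select}(1) and for which some $s\le p^k\rest\beta_{n+1}$ in
$\PP_{\beta_{n+1}}/G_n$ forces $\dot r^k\in S$. This family is nonempty by the
induction hypothesis. It satisfies Lemma~\ref{select}(2), since we can extend
$s$ to decide an initial segment of $\dot r^k$. So there are $k>n$ and such an
$s\in N[G_n]\cap\V=N$ forcing $\dot r^k\in T$. Then
$p'=s\cup p^k\rest[\beta_{n+1},\beta)$ extends $p$, lies in
$N\cap\PP_\beta/G_n$, and is $(n+1)$-safe whenever $s\in G_{n+1}$.

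We now use the properness extension lemma \cite{A}: if $q_n$ is
$(N,\PP_{\beta_n})$-generic and forces
$\dot s\in N\cap\PP_{\beta_{n+1}}/\dot G_n$, then some
$(N,\PP_{\beta_{n+1}})$-generic $q_{n+1}$ with $q_{n+1}\rest\beta_n=q_n$ forces
$\dot s\in\dot G_{n+1}$. We obtain such conditions $q_n$, together with
$\PP_{\beta_n}$-names $\dot p_n$ for a decreasing sequence starting with $p_0$,
where $q_n$ forces that $\dot p_n$ is $n$-safe. The condition $\bigcup_nq_n$
forces every $\dot p_n$ into the generic filter, and so it forces
$\dot r\in T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Iterate the forcings $\Q$ with countable support for $\omega_2$ steps. The
iterands are proper and have size $\aleph_1$. So the iteration is
$\aleph_2$-cc, CH holds at the intermediate stages, and every set of $\aleph_1$
reals appears at such a stage \cite{A}. By GCH, bookkeeping and
Lemma~\ref{system}, we can arrange that for each such set $X$ some iterand
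comes from a system adapted to $X$.

Let $H$ be the null set added by that iterand, and work in the model just after
it. The remaining iteration is nice by Lemma~\ref{single} and
Theorem~\ref{nice}. Let $p$ be a condition in it, let $\dot t$ name a point of
$2^\omega$, and choose $N$ containing both. By Lemma~\ref{single} there is
$x\in X$ with $2^\omega\cap N\subseteq x+H$. Hence some extension of $p$ forces
$\dot t\in x+H$. Thus $X+H=2^\omega$ in the final model, and dBC holds there.

By Lemma~\ref{iterate}, each element of $\prod_nb(n)$ in the final model
belongs to a small slalom from $\V$. There are $\aleph_1$ of these, and their
widths are eventually below $h$. Therefore $\cc(b,h)=\aleph_1$.
\end{proof}

\end{document}
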